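# Capacity and Delay of Fork-Join Systems with Redundancy and General Service Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $(n,d,k)$ fork-join systems with redundancy, in which a job sends tasks to $d$ of $n$ stations and leaves once $k$ of them are finished. Service times have arbitrary station-dependent distributions with finite means. We show that for large $k$, stability and delay are both determined by the busy period of one station that runs in isolation and cancels nothing. Up to explicit errors that do not depend on $n$, the system is stable exactly when this busy period ends with probability greater than $k/d$. With evenly spaced arrivals, the sojourn time concentrates at the $k/d$-quantile of the largest workload in the busy period.

We deduce explicit formulas for the limiting stability threshold and, under Poisson arrivals, identify the limiting sojourn time. We also solve the static capacity-allocation problem asymptotically for every task-size distribution, and find that two server speeds suffice. The proofs compare the system with one in which cancellation is replaced by a fixed deadline.

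## 1. Introduction

In a fork-join system with redundancy (FJR), a job is encoded into $d$ tasks, any $k$ of which suffice to complete it. The tasks go to $d$ of $n$ single-server stations, chosen uniformly at random, and each station works in first-come-first-served (FCFS) order. When the $k$th task finishes, the job leaves and its other tasks are canceled, whether they are waiting or in service. This $(n,d,k)$ system is a standard model of erasure-coded storage and of coded computing (Joshi et al. 2014, 2017). We speak of *full forking* when $d=n$ and of *sparse forking* when $d/n\to0$.

**Exponential service.** Gao, Iravani and Perry (2026) treat full forking with exponential task sizes and total service capacity $\mu^*$. They show that the arrival rates that can be stabilized are those below $\mu^*/k$. They also show that a static allocation stabilizes all these rates if no server has more than $\mu^*/k$. They leave the comparison of sojourn times open.

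**General service.** Measured service times are often far from exponential (Joshi et al. 2017). Without the memoryless property, the work that a job consumes depends on the differences between the workloads of its stations. Even the load of the system is then unknown in advance.

### 1.1. Stability and Delay of FJR Systems

Choose a station at random, feed it its share of the tasks of an evenly spaced stream of jobs, and never cancel anything. This queue may be overloaded. Let $M$ be its largest workload during a busy period, with $M=\infty$ if the busy period never ends. Our main theorem is a quantitative form of the following rule for large $k$:

> The FJR system is stable when $P(M<\infty)>k/d$ and unstable when $P(M<\infty)<k/d$. In the stable case, the sojourn time is the $k/d$-quantile of $M$.

The statement on stability holds for every stationary ergodic arrival process. The statement on sojourn times holds for evenly spaced arrivals, and for Poisson arrivals under sparse forking.

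For example, let the stations be identical, with service times $X_1,X_2,\dots$ having Laplace transform $\varphi$, and let $k/d\to\alpha\in(0,1)$. Under full forking, the critical arrival rate $\lambda^*$ converges to $1/t_\alpha$, where

$$t_\alpha=\inf\Big\{t>0:\ \sum_{l\ge1}\frac1l\,P(X_1+\dots+X_l\le lt)>\log\frac1{1-\alpha}\Big\}.\tag{1}$$

Under sparse forking,

$$\frac dn\,\lambda^*\longrightarrow\frac{\varphi^{-1}(\alpha)}{1-\alpha}.\tag{2}$$

### 1.2. Contributions

1. ***Comparison theorem.*** Theorem 1 proves the rule above with explicit error bounds. It allows heterogeneous stations, needs only first moments, and is uniform in $n$.

2. ***Stability region.*** Theorem 2 locates the stability threshold and yields (1) and (2). Formula (2) gives a necessary and sufficient condition for redundancy to increase the limiting capacity.

3. ***Maximal design.*** Theorem 3 finds the largest stability region over all static allocations, with an error of order $\sqrt{(\log d)/d}$ that is uniform over task-size distributions.

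4. ***Sojourn time.*** Theorems 4 and 5 identify the limiting steady-state sojourn time under Poisson arrivals, for sparse and for full forking. The moments converge as well when $k/\log n\to\infty$.

Our bounds are finite-system inequalities, but they are informative only when $k$ is large compared with $\log d$. We do not determine the exact threshold for small $k$.

### 1.3. Notation

We write $[n]=\{1,\dots,n\}$, $x^+=\max\{x,0\}$ and $p=d/n$. Bold letters denote vectors indexed by stations, and $\mathbb 1$ denotes an indicator. Jobs are indexed by $j$ and stations by $i$. The letter $C$ denotes a constant that may change from line to line.

### 1.4. Organization

We review related work in §2 and define the model in §3. The comparison theorem is stated and proved in §4. It is applied to stability in §5 and to sojourn times in §6. We summarize in §7 and prove the supporting lemmas in §8.

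## 2. Literature Review

**FJR systems.** For $k=1$ and exponential service, Gardner et al. (2017) give an exact analysis. For general $k$, Joshi et al. (2014, 2017) bound the mean sojourn time under full forking. For general service times, Raaijmakers et al. (2021) prove stability when the arrival rate times the mean $k$th smallest service time of a job is below one, and note that the exact condition is unknown. The survey of Anton et al. (2021) also lists stability under general service times as open. Raaijmakers et al. (2019) obtain an asymptotically sharp condition for $k=1$ and scaled Bernoulli service times.

**Large systems.** The closest results are those of Shneer and Stolyar (2021) and Stolyar (2022, 2025), who fix $d$ and $k$ and let $n\to\infty$ with identical servers. They prove asymptotic independence of the workloads under various conditions. For non-exponential service, Stolyar describes the threshold implicitly, through the speed of a particle system. Hellemans et al. (2019) compute mean-field fixed points numerically, assuming independence. Zubeldia (2020) allows $k\to\infty$, with shifted exponential slowdowns and policies that seek out idle servers. To our knowledge, no earlier work gives the threshold or the sojourn time of the $(n,d,k)$ system for general service times and growing $k$.

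**Methods.** Our reduction to evenly spaced arrivals is a form of the saturation rule of Baccelli and Foss (1995), and a similar reduction appears in Foss and Korshunov (2012). Stolyar (2022) also uses monotone comparisons with truncated workloads. The identity between overflow probabilities and busy-period maxima in Lemma 2 is known (Bekker and Zwart 2005), and we prove the version we need. Our potential function is a sum of ordered components, like those that define the order used by Gao et al. (2026). The new step is to apply it to the difference between the FJR system and a system of non-interacting stations.

## 3. The Model

Jobs are indexed by $j\in\mathbb Z$. The time $a_j\ge0$ between the arrivals of jobs $j$ and $j+1$ forms a stationary ergodic sequence with mean $1/\lambda$. Job $j$ selects a uniformly random set $S_j\subseteq[n]$ of size $d$.

The service time of job $j$ at station $i$ is $X_{j,i}>0$, with distribution $F_i$ and mean at most $m<\infty$. It is defined for all $i$, and we put $\xi_{j,i}=X_{j,i}\mathbb 1\{i\in S_j\}$. The sets, the service times and the arrival sequence are mutually independent.

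### 3.1. The Workload Recursion

Let $V_{j,i}$ be the time that station $i$ needs, from the arrival of job $j$, to be free of all earlier jobs. Let $T_j$ be the sojourn time of job $j$. Then

$$T_j=\text{the $k$th smallest of }(V_{j,i}+X_{j,i})_{i\in S_j},\qquad V_{j+1,i}=\big(g(V_{j,i},\xi_{j,i},T_j)-a_j\big)^+,$$

where $g(v,x,b)=\max\{v,\min\{v+x,b\}\}$. The function $g$ is nondecreasing in each argument, and

$$g(v+c,x,b+c)=g(v,x,b)+c,\qquad v\le g(v,x,b)\le v+x.\tag{3}$$

Start the system empty at job $-l$. By monotonicity, $V_{j,i}$ and $T_j$ increase with $l$. Their limits, which may be infinite, define the steady state, and we write $T=T_0$. The system is *stable* if the steady-state $\boldsymbol V_0$ is finite almost surely. For Poisson arrivals, this is equivalent to a finite mean return time to the empty state.

By (3), the event $\{V_{j,i}=\infty\}$ does not depend on $j$. By ergodicity,

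$$P(V_{0,i}=\infty)\in\{0,1\}.\tag{4}$$

### 3.2. The Stability Threshold

The system has *spacing* $t$ if $a_j\equiv pt$, so that a station receives one task per $t$ time units on average. We mark the steady state of this system with a superscript $[t]$. Let

$$t^*=\inf\{t>0:\text{ the system with spacing $t$ is stable}\},\qquad \lambda^*=\frac1{pt^*}.$$

Comparison with the system without cancellation gives $t^*\le m$. Define

$$w^\pm_j(t)=\sup_{l\ge0}\ \pm\sum_{u=j-l}^{j-1}(pt-a_u).$$

**Lemma 1.** *When the systems share the same sets and service times,*

$$T_j\le T_j^{[t]}+w_j^+(t),\qquad T_j^{[t]}\le T_j+w_j^-(t),$$

*and the same inequalities hold for each workload. The system is stable if $\lambda<\lambda^*$ and unstable if $\lambda>\lambda^*$.*

The proof is in §8.1. In particular, the threshold does not depend on the law of the arrival process.

## 4. The Induced Deadline System

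Stations interact only through the cancellation time $T_j$. We replace it by a constant, and then show that this changes little when $k$ is large.

### 4.1. Deadlines and Busy Periods

The *deadline system* with deadline $b\in[0,\infty)$ and spacing $t$ is given by

$$U_{j+1,i}=\big(g(U_{j,i},\xi_{j,i},b)-pt\big)^+.$$

We use its steady state, constructed as in §3.1. It satisfies $0\le U_{j,i}\le b$.

The *isolated queue* of station $i$ has i.i.d. service times $X_1,X_2,\dots$ with law $F_i$, and no cancellation. Its interarrival times $Y_1,Y_2,\dots$ are i.i.d., each equal to $pt$ times a geometric variable on $\{1,2,\dots\}$ with mean $1/p$. Put

$$R_l=\sum_{u=1}^l(X_u-Y_u),\qquad \sigma=\inf\{l\ge1:R_l\le0\},\qquad M_i(t)=\sup_{0\le l<\sigma}(R_l+X_{l+1}).$$

Thus $\sigma$ is the number of tasks in a busy period, and $M_i(t)$ is the largest workload in it.

**Lemma 2.** *We have $P(U_{j,i}+X_{j,i}\le b)=P(M_i(t)\le b)$. Moreover,*

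$$\theta_i(t):=P(M_i(t)<\infty)=1-\exp\Big(-\sum_{l\ge1}\frac1l\,P(R_l\le0)\Big).\tag{5}$$

The proof is in §8.2. It follows that

$$N(b,t):=p\sum_{i=1}^nP(M_i(t)\le b)$$

is the expected number of tasks of a job that meet the deadline. It is nondecreasing in both arguments.

### 4.2. The Comparison Theorem

**Theorem 1.** *Let $b\in[0,\infty)$, $t>0$, $\eta>0$ and $0<r\le k$, and put*

$$\delta=\frac{8d}{r}\Big(1+\frac m\eta\Big)^2\exp\Big(-\frac{r^2}{16k}\Big).$$

*(i) If $N(b,t)\ge k+r$, then $P(T^{[t+\eta]}>b)\le\delta$. If also $\delta<1$, the system with spacing $t+\eta$ is stable.*

*(ii) If $N(b,t+\eta)\le k-1-r$, then $P(T^{[t]}\le b)\le\delta$.*

The bound depends on neither $n$ nor $b$. Independence of $b$ is what turns the theorem into a stability criterion.

The difficulty is that rare failures must not accumulate over an infinite horizon. When $n$ is much larger than $d$, some job is nearly always late, so the largest discrepancy between the two systems need not be small. We therefore control an average of the largest discrepancies.

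### 4.3. Proof of Theorem 1

Let $\boldsymbol U$ be the steady-state deadline system. Let $\boldsymbol V$ be the FJR system started empty at job $0$, with the same sets and service times. We treat the two cases together, using the following definitions.

| | Case (i) | Case (ii) |
|---|---|---|
| Spacing of $\boldsymbol V$ | $t+\eta$ | $t$ |
| Spacing of $\boldsymbol U$ | $t$ | $t+\eta$ |
| Excess $e_{j,i}$ | $(V_{j,i}-U_{j,i})^+$ | $(U_{j,i}-V_{j,i})^+$ |
| Station $i$ is *favorable* for job $j$ if | $U_{j,i}+X_{j,i}\le b$ | $U_{j,i}+X_{j,i}>b$ |
| $K$ | $k$ | $d-k+1$ |

Let $H=\lfloor r/(4p)\rfloor+1$, which is at most $n$. Let $s_j$ be the $H$th largest component of $\boldsymbol e_j$, and let $B_j=\{i:e_{j,i}>s_j\}$. Then $|B_j|\le r/(4p)$, and $s_j$ and $B_j$ depend only on jobs before $j$.

Let $\Gamma_j$ be the number of favorable stations in $S_j\setminus B_j$. Job $j$ is *good* if $\Gamma_j\ge K$, and *bad* otherwise. Put

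$$Z_{j,i}=\xi_{j,i}\,\mathbb 1\{\text{job $j$ is bad}\}.$$

**Lemma 3.** *For every job, $e_{j+1,i}\le(e_{j,i}+\xi_{j,i}-p\eta)^+$. If job $j$ is good, then $T_j\le b+s_j$ in case (i), $T_j>b-s_j$ in case (ii), and in both cases*

$$e_{j+1,i}\le(\max\{e_{j,i},s_j\}-p\eta)^+.$$

*Proof.* A favorable station outside $B_j$ has $V_{j,i}+X_{j,i}\le b+s_j$ in case (i), and $V_{j,i}+X_{j,i}>b-s_j$ in case (ii). A good job selects at least $K$ such stations, which gives the bounds on $T_j$.

Let $D=g(V_{j,i},\xi_{j,i},T_j)-g(U_{j,i},\xi_{j,i},b)$ in case (i), and let $D$ be the negative of this in case (ii). The inequalities in (3) give $D\le e_{j,i}+\xi_{j,i}$. For a good job, monotonicity and the identity in (3) give $D\le\max\{e_{j,i},s_j\}$. Finally,

$$(y+D-pt-p\eta)^+\le(y-pt)^++(D-p\eta)^+\quad\text{for all }y,$$

so $e_{j+1,i}\le(D-p\eta)^+$. ∎

**Lemma 4.** *Let $\varepsilon=2e^{-r^2/(16k)}$. Then $P(\text{job $j$ is bad})\le\varepsilon$ and $EZ_{j,i}\le pm\varepsilon$ for all $j\ge0$ and all $i$.*

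The proof is in §8.3.

*Proof of Theorem 1.* Let $\Psi(\boldsymbol x)$ be the average of the $H$ largest components of $\boldsymbol x$. This function is monotone and subadditive.

Put $y_{j,i}=\max\{e_{j,i},s_j\}+Z_{j,i}$. By Lemma 3, $e_{j+1,i}\le(y_{j,i}-p\eta)^+$. Raising components of $\boldsymbol e_j$ to the level $s_j$ does not change its $H$ largest values, so

$$\Psi(\boldsymbol y_j)\le\Psi(\boldsymbol e_j)+\frac1H\sum_iZ_{j,i}.$$

If $s_{j+1}>0$, the $H$ largest components of $\boldsymbol y_j$ all exceed $p\eta$. Hence

$$\Psi(\boldsymbol e_{j+1})\le\Psi(\boldsymbol e_j)+\frac1H\sum_iZ_{j,i}-p\eta\,\mathbb 1\{s_{j+1}>0\}.$$

Take expectations and sum over $j$. Since $\Psi\ge0$, $\Psi(\boldsymbol e_0)\le b$ and $n/H\le4d/r$, Lemma 4 gives

$$\limsup_{J\to\infty}\frac1J\sum_{j=1}^J\big[P(s_j>0)+\varepsilon\big]\le\frac{4dm}{r\eta}\,\varepsilon+\varepsilon\le\frac{\delta}{1+m/\eta}.\tag{6}$$

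If job $j$ is good and $s_j=0$, then $T_j\le b$ in case (i) and $T_j>b$ in case (ii). The law of $T_j$ increases to the steady-state law. In case (i), therefore, $P(T_j>b)\to P(T^{[t+\eta]}>b)$. In case (ii), $P(T^{[t]}\le b)\le P(T_j\le b)$ for every $j$. Both probability bounds now follow from (6).

It remains to prove stability in case (i). For each station, Lemma 3 gives

$$e_{j+1,i}\le e_{j,i}+Z_{j,i}+\xi_{j,i}\mathbb 1\{s_j>0\}-p\eta\,\mathbb 1\{e_{j+1,i}>0\}.$$

The variable $\xi_{j,i}$ is independent of $s_j$ and has mean at most $pm$. Summing and using (6), we obtain

$$\limsup_{J\to\infty}\frac1J\sum_{j=1}^JP(e_{j,i}>0)\le\frac m\eta\cdot\frac\delta{1+m/\eta}\le\delta.$$

Since $U_{j,i}\le b$, the event $V_{j,i}>b$ implies $e_{j,i}>0$. Thus $P(V^{[t+\eta]}_{0,i}>b)\le\delta$. If $\delta<1$, then (4) shows that every workload is finite almost surely. ∎

## 5. The Stability Region

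With $\theta_i$ given by (5), define

$$\Theta(t)=p\sum_{i=1}^n\theta_i(t),\qquad \hat t(x)=\inf\{t>0:\Theta(t)>x\},$$

where $\inf\varnothing=\infty$.

**Theorem 2 (Stability threshold).** *Let $d\ge2$ and suppose that $r:=8\sqrt{k\log d}\le k$. Then*

$$\hat t(k-1-r)-\frac md\ \le\ t^*\ \le\ \hat t(k+r)+\frac md .$$

*Proof.* Take $\eta=m/d$ in Theorem 1. Then $\delta=8(1+d)^2/(rd^3)$, which is less than $1$ because $r\ge64\log2$. Note that $N(b,t)\uparrow\Theta(t)$ as $b\to\infty$.

If $t>\hat t(k+r)$, then $N(b,t)\ge k+r$ for some $b$, so the system with spacing $t+\eta$ is stable.

If $t+\eta<\hat t(k-1-r)$, then part (ii) applies for every $b$. Hence $P(T^{[t]}<\infty)\le\delta<1$, and the system with spacing $t$ is unstable. ∎

Under sparse forking, the isolated queue becomes an $M/G/1$ queue.

**Lemma 5.** *Fix a service distribution, and let $(p,t')\to(0,t)$ with $t>0$. The busy-period maximum at spacing $t'$ converges in law on $[0,\infty]$ to that of the $M/G/1$ queue with arrival rate $1/t$. The probability that it is finite converges as well.*

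The proof is in §8.4.

**Corollary 1.** *Let all stations have the same fixed service distribution, and let $d\to\infty$ with $k/d\to\alpha\in(0,1)$. If $d=n$, then $\lambda^*\to1/t_\alpha$, with $t_\alpha$ as in (1). If $d/n\to0$, then (2) holds.*

*Proof.* By Theorem 2, $t^*$ converges to any point at which the limit $\theta$ of $\Theta/d$ passes strictly from below $\alpha$ to above $\alpha$.

Let $d=n$, so that $Y_l\equiv t$. By (5), it suffices to show that $\theta(t')>\theta(t)$ whenever $t'>t$ and $0<\theta(t)<1$. In that case the support of $X_1$ contains points $x_1\le t<x_2$. Some rational convex combination of these points lies in $(t,t')$. Hence $P(lt<X_1+\dots+X_l\le lt')>0$ for some $l$, and the series in (5) increases strictly.

Let $d/n\to0$. By Lemma 5, $\theta(t)$ is the probability that an $M/G/1$ busy period ends. This is the extinction probability of a branching process, namely the smallest root of $\theta=\varphi((1-\theta)/t)$. A root $\theta=\varphi(z)<1$ corresponds to

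$$t=\frac{1-\varphi(z)}z=\int_0^\infty e^{-zx}P(X_1>x)\,dx .$$

This expression is continuous and strictly decreasing in $z$. So $\theta$ crosses $\alpha$ strictly at $t=(1-\alpha)/\varphi^{-1}(\alpha)$. ∎

**When redundancy increases capacity.** The $(n,k,k)$ system has no redundancy, and its threshold is $n/(kEX_1)$. By (2), sparse forking at code rate $\alpha=\varphi(z)$ multiplies this threshold, in the limit, by

$$\frac{z\,\varphi(z)\,EX_1}{1-\varphi(z)}.$$

This factor exceeds $1$ if and only if $\varphi(z)>1/(1+zEX_1)$. Thus some code rate increases the limiting capacity exactly when $\varphi$ somewhere exceeds the Laplace transform of the exponential law with the same mean.

Expanding at $z=0$ shows that a little redundancy helps if the coefficient of variation exceeds $1$, and hurts if it is less than $1$. The same factor is the known speedup from restarting a task at the epochs of a Poisson process of rate $z$ (Reuveni 2016).

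### 5.1. Maximal Design

Let task sizes have a common law $F$ with mean $1$. A *design* is a vector of speeds $\mu_i>0$ with $\sum_i\mu_i=n$. The service time at station $i$ is the task size divided by $\mu_i$.

Let $\theta$ be the function (5) for a station of unit speed, with $\theta(0)=0$. Then $\theta_i(t)=\theta(\mu_it)$. For $x\in[0,1]$, define

$$c(x)=\inf\{E\tau:\ E\theta(\tau)\ge x\},$$

where $\tau$ ranges over nonnegative random variables with finitely many values. The function $c$ is convex and nondecreasing. Since $\theta(1)=1$, it satisfies $0\le c(x)\le x$.

**Theorem 3 (Maximal design).** *For every $\kappa>0$ there is a constant $C$ such that, for all $F$, all $n\ge d\ge2$, and $\kappa\le k/d\le1-\kappa$,*

$$\Big|\inf_{\boldsymbol\mu}t^*(\boldsymbol\mu)-c(k/d)\Big|\le C\sqrt{\frac{\log d}{d}}.$$

*The upper bound is achieved by a design with at most two distinct speeds.*

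*Proof.* Equal speeds give $t^*\le1$, so we may assume that $d$ is large. Let $r$ be as in Theorem 2 and $\zeta=d^{-1/2}$. By convexity, $c$ is Lipschitz on $[0,1-\kappa/2]$ with constant $2/\kappa$.

For the lower bound, increase every speed of a given design by $\zeta$. This cannot increase $t^*$, and it makes $m/d\le\zeta$. If the faster system has $\Theta(t)>k-1-r$, let $\tau=(\mu_i+\zeta)t$ for a uniformly chosen $i$. The definition of $c$ then gives $(1+\zeta)t\ge c((k-1-r)/d)$. By Theorem 2,

$$t^*(\boldsymbol\mu)\ge\frac{c((k-1-r)/d)}{1+\zeta}-\zeta .$$

For the upper bound, let $x=(k+r+2)/d$, and choose $\tau$ with $E\theta(\tau)\ge x$ and $E\tau\le c(x)+\zeta$. Optimizing the probabilities of its values is a linear program with two constraints. We may therefore assume that $\tau$ takes two values $\tau_1\le\tau_2$, the second with probability $y$.

Put $u_i=\tau_2+\zeta$ for $\lfloor yn\rfloor$ stations and $u_i=\tau_1+\zeta$ for the others. Let $t$ be the average of the $u_i$, and let $\mu_i=u_i/t$. Then

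$$t\le c(x)+2\zeta\le3,\qquad \frac md\le3\zeta,\qquad \Theta(t)\ge d\Big(x-\frac1n\Big)>k+r .$$

Theorem 2 gives $t^*(\boldsymbol\mu)\le c(x)+5\zeta$. ∎

**The role of exponential sizes.** For exponential sizes, the ascending ladder heights of $R_l$ are exponential, and Wald's identity gives $\theta(t)=\min\{t,1\}$. With $d=n$, the equation $\Theta(t)=k$ then holds at $t=k/n$ exactly when $\max_i\mu_i\le n/k$. This is the maximal-design criterion of Gao et al. (2026).

That criterion does not extend to other distributions. If a size is a constant $\Delta\in(0,1)$ plus an exponential variable, then under full forking $\theta(t)=\min\{1,(t-\Delta)^+/(1-\Delta)\}$. Equal speeds satisfy the criterion but give $t^*\to\Delta+\alpha(1-\Delta)$, whereas the optimum is $c(\alpha)=\alpha$.

## 6. The Sojourn Time

In this section, $d\to\infty$ and $k/d\to\alpha\in(0,1)$. Each station has one of finitely many fixed service distributions $F^{(h)}$, and the fraction of stations of type $h$ converges to $\gamma_h>0$. Arrivals are Poisson, and the task arrival rate per station, $\nu=p\lambda$, is fixed.

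The following lemma, proved in §8.5, upgrades convergence in probability to convergence of moments.

**Lemma 6.** *Suppose that $k/\log n\to\infty$. Suppose also that $P(T^{[t]}>b)\le e^{-\kappa k}$ eventually, for some fixed $t<1/\nu$, $b<\infty$ and $\kappa>0$. Then $\limsup ET^q<\infty$ for every $q\ge1$.*

### 6.1. Sparse Forking

Draw a type $h$ with probabilities $\gamma_h$. Let $M$ be the busy-period maximum of the $M/G/1$ queue with arrival rate $\nu$ and service distribution $F^{(h)}$.

**Theorem 4.** *Let $d/n\to0$. If $P(M<\infty)<\alpha$, the system is eventually unstable. If $P(M<\infty)>\alpha$, it is eventually stable, and*

$$T\longrightarrow b^*:=\inf\{b:P(M\le b)\ge\alpha\}\quad\text{in probability}.$$

*If also $k/\log n\to\infty$, then $ET^q\to(b^*)^q$ for every $q\ge1$.*

*Proof.* If $P(M<\infty)<\alpha$, Lemma 5 provides $t>1/\nu$ with $\limsup\Theta(t)/d<\alpha$. Theorem 2 and Lemma 1 then give instability.

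Now let $P(M<\infty)>\alpha$. The finite part of the law of $M$ has a half-line as its support. Indeed, $M$ is at least the first service time. If $x>0$ is in the support of a service distribution, busy periods of $l$ tasks with sizes near $x$ produce maxima near any point of $(x,lx)$. Consequently, $P(M<b)>\alpha$ for $b>b^*$, and $P(M\le b)<\alpha$ for $b<b^*$.

Fix $b>b^*$. By Lemma 5, there are $t<t+\eta<1/\nu$ and $\rho\in(0,1)$ such that eventually $N(b,t)\ge(1+\rho)k$. Theorem 1(i) with $r=\rho k$ shows that $P(T^{[t+\eta]}>b)$ is exponentially small in $k$, and that the system with spacing $t+\eta$ is stable. So is the original system, by Lemma 1. The variable $w_0^+(t+\eta)$ is distributed as $p$ times a fixed finite random variable, so it tends to $0$ in probability. Lemma 1 gives $P(T>b')\to0$ for every $b'>b$.

For $b<b^*$, use Theorem 1(ii) in the same way, with some $t>1/\nu$ and with $w_0^-(t)$. This gives $P(T<b')\to0$ for every $b'<b$.

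The statement on moments follows from Lemma 6. ∎

The law of $M$ is classical (Takács 1967). For service distribution $F$ with Laplace transform $\varphi$,

$$P(M\le b)=\frac1{W(b)}\int_{[0,b]}W(b-x)\,F(dx),$$

where $W$ is the continuous function with Laplace transform $1/(z-\nu+\nu\varphi(z))$ for large $z$. For exponential service with rate $\mu$, this gives $P(M>b)=1/f_b(\mu)$, where

$$f_b(\mu)=e^{(\mu-\nu)b}+\nu\int_0^be^{(\mu-\nu)x}dx=1+\mu\int_0^be^{(\mu-\nu)x}dx.\tag{7}$$

In particular, identical unit-rate exponential stations have

$$b^*=\frac1{1-\nu}\log\frac{1-\alpha\nu}{1-\alpha},\qquad \nu<\frac1\alpha,$$

with the value $\alpha/(1-\alpha)$ at $\nu=1$.

**Corollary 2 (Delay-optimal design).** *In Theorem 4, let the types differ only in their speeds, and let $P(M<\infty)>\alpha$. Some design with the same average speed and at most two speeds has limiting sojourn time at most $b^*$. For exponential task sizes, the design with equal speeds has this property.*

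*Proof.* Maximize $P(M\le b^*)$ over the fractions $\gamma_h$, keeping their sum and the average speed fixed. This linear program has a solution with at most two positive fractions, and its value is at least $\alpha$. By the support property above, the resulting design also has $P(M<\infty)>\alpha$, so Theorem 4 applies.

For exponential sizes it suffices, by Jensen's inequality, to show that $1/f_b$ is convex in $\mu$. Consider the probability law on $[0,b]$ with density proportional to $\nu e^{(\mu-\nu)x}$ and an atom at $b$ proportional to $e^{(\mu-\nu)b}$. Its first two moments are $f_b'/f_b$ and $f_b''/f_b$. Its hazard rate at $x<b$ is $\nu/f_{b-x}(\mu)$, which increases with $x$ by (7). A law with increasing hazard rate has coefficient of variation at most $1$ (Barlow and Proschan 1975). Hence $f_bf_b''\le2(f_b')^2$, which is the required convexity. ∎

### 6.2. Full Forking

When $d=n$, all stations see the same arrivals, and the limiting sojourn time is a function of them.

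Condition on the arrival sequence. A tagged station draws its type once, with probabilities $\gamma_h$, and has i.i.d. service times $X_j$ of that type. Starting from $U_{-l}=0$, define

$$b_j=\text{the $\alpha$-quantile of }U_j+X_j,\qquad U_{j+1}=\big(g(U_j,X_j,b_j)-a_j\big)^+.$$

Write $b^{(l)}$ for the resulting value of $b_0$. Let $\theta^{(h)}$ be the function (5) for type $h$ and $p=1$.

**Theorem 5.** *Let $d=n$, and let the support of each $F^{(h)}$ be a half-line. Suppose that $\sum_h\gamma_h\theta^{(h)}(t_0)>\alpha$ for some $t_0<1/\lambda$. Then $b^{(l)}$ is almost surely equal to a finite limit $b^{(\infty)}$ for all large $l$. If all the systems share one arrival sequence, then $T\to b^{(\infty)}$ in $L^q$ for every $q\ge1$.*

*Proof.* We work conditionally on the arrivals. Let $T^{(l)}$ be the sojourn time of job $0$ when the system starts empty at job $-l$.

Run all $n$ stations from job $-l$ with the deadlines $b_j$. This gives independent workloads $U_{j,i}$. The law of $U_j+X_j$ has a half-line as its support, so its $\alpha$-quantile is unique. By the law of large numbers, the $k$th smallest of the variables $U_{j,i}+X_{j,i}$ tends to $b_j$ in probability.

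Order statistics and $g$ are $1$-Lipschitz in the maximum norm. Induction on $j$ therefore gives $\max_i|V_{j,i}-U_{j,i}|\to0$ and $T_j\to b_j$ in probability. Thus $T^{(l)}\to b^{(l)}$. It also follows that $b^{(l)}$ is nondecreasing in $l$.

Fix $t\in(t_0,1/\lambda)$. By Theorem 1(i), there is $b<\infty$ for which $P(T^{[t]}>b)$ is exponentially small in $k$. Call $j<0$ a *renewal index* if $w_j^+(t)+b\le a_j$. This property depends only on the arrivals. It has positive probability, because $a_j$ is unbounded and independent of $w_j^+(t)$. By ergodicity, there are infinitely many renewal indices.

Let $j$ be one of them. Since $T_j^{[t]}$ is independent of the arrivals, Lemma 1 gives $T_j\le a_j$ with conditional probability tending to $1$. Under full forking, jobs leave in their order of arrival. On this event, job $j+1$ therefore finds the system empty, and $T=T^{(-j-1)}$.

Hence $T\to b^{(-j-1)}$ in conditional probability for every renewal index $j$. These limits must coincide. By monotonicity, $b^{(l)}$ equals their common value for all large $l$. Removing the conditioning gives convergence in probability, and Lemma 6 gives convergence in $L^q$. ∎

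## 7. Summary and Future Research

For large $k$, an FJR system behaves like a collection of stations that work against a common deadline. The fraction of tasks that meet the deadline is given by the distribution function of a busy-period maximum. Setting this fraction equal to $k/d$ gives the sojourn time, and letting the deadline grow gives the stability threshold. The same description reduces static design to a linear program with two constraints.

**Open problems.** We do not know whether the error in Theorem 2 has the best possible order, and we expect an error of order $1/k$ for smooth service distributions. We have assumed independent task sizes and static speeds. Tasks that share a random job size would require deadlines that depend on the job, and dynamic allocation would allow the deadlines themselves to be controlled.

## 8. Remaining Proofs

### 8.1. Proof of Lemma 1

Start both systems empty at the same job. Suppose that $V_{j,i}\le V^{[t]}_{j,i}+w$ for all $i$, where $w\ge0$. Then $T_j\le T_j^{[t]}+w$, and (3) gives

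$$V_{j+1,i}\le V_{j+1,i}^{[t]}+(w+pt-a_j)^+.$$

Iterating this Lindley recursion and sending the starting index to $-\infty$ gives the bounds with $w^+$. Exchanging the two systems gives the bounds with $w^-$.

If $\lambda<\lambda^*$, choose $t>t^*$ with $pt<1/\lambda$. Then $w_0^+(t)$ is finite by the ergodic theorem, and stability follows.

If $\lambda>\lambda^*$, choose $t<t^*$ with $pt>1/\lambda$. Then $w_0^-(t)$ is finite. Stability of the original system would imply stability at spacing $t$, which is false. ∎

### 8.2. Proof of Lemma 2

Number the tasks at station $i$ backward in time. Task $1$ has service time $X_1=X_{j,i}$ and arrives with job $j$. Tasks $2,3,\dots$ are the earlier tasks sent to that station. Let $Y_l$ be the time between the arrivals of tasks $l+1$ and $l$. These variables have the joint law specified in §4.1.

The workload $u_l$ found by task $l$ in the deadline system satisfies

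$$u_l=\big(\min\{u_{l+1}+X_{l+1},b\}-Y_l\big)^+.$$

Let $A_l$ be the event $\{u_{l+1}+R_l+X_{l+1}\le b\}$. The recursion shows that $A_l$ holds if and only if

$$R_l+X_{l+1}\le b\quad\text{and}\quad\min\{u_{l+2}+X_{l+2},b\}+R_{l+1}\le b.$$

The second condition holds if and only if $R_{l+1}\le0$ or $A_{l+1}$ holds.

If the station starts empty at task $L$, it follows that $A_0$ holds exactly when $R_l+X_{l+1}\le b$ for all $l<\min\{\sigma,L\}$. Letting $L\to\infty$ proves the first claim.

If $EX_1\le t$, then $\sigma<\infty$ almost surely. Otherwise $R_l\to\infty$ almost surely. In both cases, $\{M_i(t)<\infty\}=\{\sigma<\infty\}$ almost surely. Formula (5) is now Sparre Andersen's identity $P(\sigma=\infty)=\exp(-\sum_lP(R_l\le0)/l)$; see Feller (1971, Chapter XII). ∎

### 8.3. Proof of Lemma 4

We use three facts about negative association (NA), from Joag-Dev and Proschan (1983):

- The membership indicators of a uniformly random set of fixed size are NA.
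- A union of independent NA families is NA.
- Functions of disjoint subfamilies of an NA family are NA, if they are all nondecreasing or all nonincreasing.

A sum $\Lambda$ of NA indicators satisfies the Chernoff bounds (Dubhashi and Ranjan 1998)

$$P(\Lambda\le a-x)\le e^{-x^2/(2a)}\ \text{ if }E\Lambda\ge a,\qquad P(\Lambda\ge a+x)\le e^{-x^2/(2a+2x/3)}\ \text{ if }E\Lambda\le a.$$

Let $I_i=\mathbb 1\{U_{j,i}+X_{j,i}\le b\}$. This is a nonincreasing function of the variables $\mathbb 1\{i\in S_l\}$ for $l<j$ and $X_{l,i}$ for $l\le j$. The $I_i$ are therefore NA, first for a finite starting index and then in the limit. Since $S_j$ is independent of them, the products $I_i\mathbb 1\{i\in S_j\}$ are NA too.

Let $\Lambda$ be the sum of these products. By Lemma 2, $E\Lambda\ge k+r$ in case (i), and $E\Lambda\le k-1-r$ in case (ii).

Let $\Xi=|S_j\cap B_j|$. Given the earlier jobs, $\Xi$ is a sum of NA indicators with mean at most $r/4$. Hence

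$$P(\Xi\ge r/2)\le e^{-3r/32}\le\varepsilon/2.$$

In case (i), $\Gamma_j\ge\Lambda-\Xi$ and $P(\Lambda\le k+r/2)\le\varepsilon/2$. In case (ii), $\Gamma_j\ge d-\Lambda-\Xi$ and $P(\Lambda\ge k-1-r/2)\le\varepsilon/2$. In both cases,

$$P(\Gamma_j\le K)\le\varepsilon,\tag{8}$$

which proves the first claim.

For the second claim, let $\Gamma_j'$ count the favorable stations in $S_j\setminus(B_j\cup\{i\})$. A bad job has $\Gamma_j'\le K-1$. The pair $(S_j,\Gamma_j')$ is independent of $X_{j,i}$, so

$$EZ_{j,i}\le pm\,P(\Gamma_j'\le K-1\mid i\in S_j).$$

Given $i\in S_j$, the set $S_j\setminus\{i\}$ can be generated from an unconditioned copy of $S_j$ by deleting one element. We delete $i$ if it is present, and a uniformly chosen element otherwise. This lowers the count by at most one. The conditional probability is therefore at most $P(\Gamma_j\le K)$, and (8) completes the proof. ∎

### 8.4. Proof of Lemma 5

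Let $E_1,E_2,\dots$ be independent unit exponential variables, and take

$$Y_l=pt'\Big\lceil \frac{E_l}{-\log(1-p)}\Big\rceil.$$

Mark the queue with interarrival times $tE_l$ by a superscript $0$. We have $|Y_l-tE_l|\le o(1)(1+E_l)$ uniformly in $l$. By the strong law, $\sup_l|R_l-R_l^0|/l\to0$ almost surely. Also, almost surely $R_l^0\ne0$ for every $l\ge1$.

On $\{\sigma^0<\infty\}$, it follows that eventually $\sigma=\sigma^0$, and the maxima converge. On $\{\sigma^0=\infty\}$, the walk $R^0$ has positive drift and $\inf_{l\ge1}R_l^0/l>0$ almost surely. Eventually $\sigma=\infty$ as well, and both maxima are infinite. ∎

### 8.5. Proof of Lemma 6

Choose $\ell$ with $\ell(1/\nu-t)\ge b+2$. Split the jobs into consecutive blocks of $L=\lceil\ell/p\rceil$ jobs, with block $0$ ending at job $0$. Let $D_v$ be the time needed to clear block $v$ when all its jobs arrive together at an empty system.

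Let $X_j^*$ be the $k$th smallest service time of job $j$. A job raises the largest workload by at most $X_j^*$, so $D_v$ is at most the sum of the $X_j^*$ over the block. A union bound and Markov's inequality give

$$P(X_j^*>x)\le2^d(m/x)^{d-k+1}.$$

Since $k/d\to\alpha<1$, every fixed moment of $X_j^*$ is eventually bounded. Hence $ED_v^{2q}\le CL^{2q}$.

The induction in §8.1 also gives $D_v\le Lpt+\max_jT_j^{[t]}$, where the maximum is over the block. Thus $P(D_v>Lpt+b)\le Le^{-\kappa k}$. By the Cauchy–Schwarz inequality,

$$E\big[D_v^q;\ D_v>Lpt+b\big]\le CL^{q+1/2}e^{-\kappa k/2}\longrightarrow0,$$

because $L\le\ell n+1$ and $k/\log n\to\infty$. Since $Lp\le\ell+1$, every fixed moment of $D_v$ is eventually bounded, and $ED_v\le Lpt+b+o(1)$.

Let $G_v$ be the time between the last arrivals of blocks $v$ and $v+1$. It has mean $Lp/\nu$ and bounded moments of every order. Suppose we hold each block until its last job has arrived and the previous block has left. By monotonicity, this can only delay departures. Therefore

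$$T\le D_0+\sup_{u\ge0}\sum_{v=-u}^{-1}(D_v-G_v).$$

The summands are i.i.d. and eventually have mean at most $-1$. By the Marcinkiewicz–Zygmund and Markov inequalities, a sum of $u$ of them exceeds $x\ge1$ with probability at most $Cu^q/(x+u)^{2q}$. Summing over $u$ bounds the tail of the supremum by $Cx^{1-q}$ for every $q>1$, which proves the lemma. ∎

## References

Anton E, Ayesta U, Jonckheere M, Verloop IM (2021) A survey of stability results for redundancy systems. arXiv:2103.10942.

Baccelli F, Foss S (1995) On the saturation rule for the stability of queues. *J. Appl. Probab.* 32:494–507.

Barlow RE, Proschan F (1975) *Statistical Theory of Reliability and Life Testing* (Holt, Rinehart and Winston).

Bekker R, Zwart B (2005) On an equivalence between loss rates and cycle maxima in queues and dams. *Probab. Engrg. Inform. Sci.* 19:241–255.

Dubhashi D, Ranjan D (1998) Balls and bins: A study in negative dependence. *Random Structures Algorithms* 13:99–124.

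Feller W (1971) *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley).

Foss S, Korshunov D (2012) On large delays in multi-server queues with heavy tails. *Math. Oper. Res.* 37:201–218.

Gao C, Iravani S, Perry O (2026) Stability of fork-join systems with redundancy and heterogeneous servers. arXiv:2609.09237.

Gardner K, Harchol-Balter M, Scheller-Wolf A, Velednitsky M, Zbarsky S (2017) Redundancy-d: The power of d choices for redundancy. *Oper. Res.* 65:1078–1094.

Hellemans T, Bodas T, Van Houdt B (2019) Performance analysis of workload dependent load balancing policies. *Proc. ACM Meas. Anal. Comput. Syst.* 3(2).

Joag-Dev K, Proschan F (1983) Negative association of random variables with applications. *Ann. Statist.* 11:286–295.

Joshi G, Liu Y, Soljanin E (2014) On the delay-storage trade-off in content download from coded distributed storage systems. *IEEE J. Sel. Areas Commun.* 32:989–997.

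Joshi G, Soljanin E, Wornell G (2017) Efficient redundancy techniques for latency reduction in cloud systems. *ACM Trans. Model. Perform. Eval. Comput. Syst.* 2(2).

Raaijmakers Y, Borst S, Boxma O (2019) Redundancy scheduling with scaled Bernoulli service requirements. arXiv:1811.06309.

Raaijmakers Y, Borst S, Boxma O (2021) Fork-join and redundancy systems with heavy-tailed job sizes. arXiv:2105.13738.

Reuveni S (2016) Optimal stochastic restart renders fluctuations in first passage times universal. *Phys. Rev. Lett.* 116:170601.

Shneer S, Stolyar A (2021) Large-scale parallel server system with multi-component jobs. arXiv:2006.11256.

Stolyar A (2022) Parallel server systems with cancel-on-completion redundancy. arXiv:2105.14143.

Stolyar A (2025) Large-scale distributed synchronization systems, using a cancel-on-completion redundancy mechanism. arXiv:2507.11779.

Takács L (1967) *Combinatorial Methods in the Theory of Stochastic Processes* (Wiley).

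Zubeldia M (2020) Delay-optimal policies in partial fork-join systems with redundancy and random slowdowns. arXiv:1910.09602.
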